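\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{mathrsfs}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Loss of holomorphy in the lumped mass method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the discrete Dirichlet Laplacian of the lumped mass finite element method on non-obtuse triangulations of a square. Crouzeix and Thom\'ee proved in 2001 that the semigroup it generates is holomorphic on $\ell^p$, $1<p<\infty$, uniformly in the mesh, and that the same holds in the maximum norm up to a logarithmic factor. We show that the logarithm cannot be removed: the optimal smoothing constant is of order $(\log 1/h)^{1/2}$, even on meshes of bounded valence whose smallest element is polynomial in the mesh size $h$. For every $p$ we also determine the exact sector in which the resolvent estimate holds uniformly in the mesh. Outside this sector the resolvent can grow like a power of $1/h$. It follows that neither the Crank--Nicolson scheme nor the backward differentiation formulas of orders three to six are uniformly stable in the maximum norm.
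\end{abstract}

\maketitle

\section{Introduction}

A.\ Schatz, V.\ Thom\'ee and L.\ Wahlbin \cite{stw80,stw98} have investigated to what extent finite element discretizations of the heat equation inherit its smoothing properties in the maximum norm. In the language of semigroups, one asks whether the discrete Laplacians generate holomorphic semigroups on $L^\infty$ with bounds independent of the mesh. On quasi-uniform meshes they do, see \cite{btw03,li19}. Bakaev, Crouzeix and Thom\'ee \cite{bct06} allowed certain more general planar meshes at the price of a logarithmic factor. We refer to \cite{thomee06,thomee07} for surveys. Such estimates are the standard route to maximum norm stability of time stepping methods \cite{clpt93,palencia93}.

For the lumped mass method there is a second approach, which rests on positivity and therefore also covers anisotropic meshes. M.\ Crouzeix and V.\ Thom\'ee \cite{ct01} showed that on all triangulations of Delaunay type the discrete semigroup is holomorphic on $\ell^p$, $1<p<\infty$, uniformly in the mesh. For $p=\infty$ they obtained a bound which grows logarithmically with the inverse size of the smallest element. They removed the logarithm in dimension one, under a weak condition on the mesh ratios. As far as we know, it has remained undecided whether it can be removed in dimension two.\medskip

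The purpose of this article is to answer this question in the negative. We do so within a class of meshes which is smaller than that of \cite{ct01}.

\begin{hyp}\label{hyp}
$\cT$ is a conforming triangulation of the closure of $\Omega=(0,1)^2$ with at least one interior vertex, and no angle of a triangle of $\cT$ exceeds $\pi/2$.
\end{hyp}

All triangulations below satisfy Hypothesis \ref{hyp}. We write $h$ for the largest diameter and $a$ for the smallest area of a triangle of $\cT$, and we put
\[
\Lambda:=1+\log (1/a).
\]
Let $X$ be the space of complex functions on the vertices of $\cT$ which vanish on $\partial\Omega$. The \emph{mass} $m(x)$ of a vertex $x$ is one third of the total area of the triangles containing $x$. The \emph{weight} of an edge $xy$ not contained in $\partial\Omega$ is
\[
c(x,y):=\tfrac12(\cot\alpha_1+\cot\alpha_2)\ge 0,
\]
where $\alpha_1,\alpha_2$ are the two angles opposite to it. The \emph{lumped mass Laplacian} $A$ is the operator on $X$ given at interior vertices by
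\begin{equation}\label{eq.A}
Au(x):=\frac1{m(x)}\sum_{y\sim x}c(x,y)\big(u(y)-u(x)\big).
\end{equation}
We set $T(t):=e^{tA}$ and $R(\lambda,A):=(\lambda-A)^{-1}$. The space $X$ carries the norms $\|u\|_p:=(\sum_x m(x)|u(x)|^p)^{1/p}$ and $\|u\|_\infty:=\max_x|u(x)|$, and operator norms are denoted by the same symbols. For $1\le p\le\infty$ we define the angles
\[
\vartheta_p:=\arccos\Big|1-\frac2p\Big|,\qquad \varphi_p:=\frac\pi2+\vartheta_p .
\]

The known upper bounds, which we recall in Section \ref{s.pre}, say that $\|\lambda R(\lambda,A)\|_p$ is bounded independently of $\cT$ on every ray with $|\arg\lambda|<\varphi_p$, and that $\|tAT(t)\|_\infty\le e\sqrt\Lambda$. We will show that they are attained on meshes of the following kind.

\begin{defn}
A sequence $(\cT_n)$ of triangulations is \emph{tame} if $h_n\to0$, at most eight triangles meet at each vertex, and there is a constant $C$ with $a_n\ge h_n^{C}$ for all $n$.
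\end{defn}

Along a tame sequence, $\Lambda_n$ is comparable to $\log(1/h_n)$. Our main result reads as follows.

\begin{thm}\label{t.main}
Let $A_n$ and $T_n$ denote the operator \eqref{eq.A} and its semigroup on the triangulation $\cT_n$.
\begin{enumerate}[(a)]
\item There are a tame sequence and a constant $c>0$ such that both
\[
\sup_{t>0}\|tA_nT_n(t)\|_\infty\qquad\text{and}\qquad \sup_{\Re\lambda>0}\|\lambda R(\lambda,A_n)\|_\infty
\]
lie between $c\sqrt{\Lambda_n}$ and $e\sqrt{\Lambda_n}$.
\item Let $1\le p\le\infty$ and $\varphi_p<\varphi<\pi$. There are a tame sequence, constants $c,\alpha>0$ and points $\lambda_n\to\infty$ with $\arg\lambda_n=\varphi$ such that
\[
\|\lambda_nR(\lambda_n,A_n)\|_p\ge c\,h_n^{-\alpha}.
\]
\item Let $q\in\{3,4,5,6\}$. There are a tame sequence, constants $c,\alpha>0$ and step sizes $k_n\to0$ such that the backward differentiation formula of order $q$ for $u'=A_nu$ has maximum norm stability constant at least $c\,h_n^{-\alpha}$.
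\item Let $r$ be a non-constant rational function with $|r(z)|\le1$ for $\Re z\le0$ and $|r(z)|=1$ for $\Re z=0$, for instance the Crank--Nicolson function $r(z)=\frac{2+z}{2-z}$. Along the sequence from (a) we have
\[
\sup_{k>0}\ \sup_{N\ge1}\|r(kA_n)^N\|_\infty\to\infty .
\]
\end{enumerate}
\end{thm}

Theorem \ref{t.main} complements the literature in three ways. First, part (a) shows that the logarithm in \cite{ct01} is necessary and identifies its exact power. It persists if one strengthens the Delaunay condition to non-obtuseness and bounds the valence.\smallskip

Second, part (b) determines the sector of uniform holomorphy for every $p$, see Corollary \ref{c.iff}. The angle $\vartheta_p$ is the one which Liskevich and Perelmuter \cite{lp95} obtained for \emph{arbitrary} symmetric sub-Markovian semigroups. The Dirichlet Laplacian itself has angle $\pi/2$ on every $L^p$, $1\le p<\infty$, see \cite{ouhabaz95}. So, as far as the angle is concerned, it is of no help that $A$ discretizes the Laplacian. In the maximum norm there is no sector larger than a half-plane on which the resolvent estimate holds up to a power of $\log(1/h)$.\smallskip

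Third, parts (c) and (d) show that this loss affects standard time stepping methods. The spectrum of $A$ is real and negative, so these methods are unconditionally stable in $\ell^2$. In the maximum norm they behave as they do for a transport equation.\smallskip

We briefly describe the construction and its predecessors. The neighborhood of a tiny convex polygon splits into thin rectangles over the edges and sectors at the vertices. The rectangles determine the weights along the polygon and the sectors determine the masses. Since edge lengths and exterior angles can be chosen independently, we can make $A$ act along the polygon like a random walk with drift. This walk is a discrete form of the operator $x^2\partial_x^2$. Approximate eigenfunctions of operators of this type were used by Voigt \cite{voigt96} to show that $\vartheta_p$ is optimal among symmetric sub-Markovian semigroups; see also Kunstmann \cite{kunstmann02} for Neumann Laplacians on horns and Perelmuter \cite{perelmuter26} for unbounded coefficients. The exponential resolvent growth of non-normal Toeplitz matrices is also well known, see Reichel and Trefethen \cite{rt92}. What is new here is that these examples can be realized by the Euclidean Laplacian on a non-obtuse mesh of a fixed square. Other effects of anisotropy on maximum norm estimates, concerning the accuracy for elliptic problems, were found by Kopteva \cite{kopteva20}.\smallskip

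The plan is the following. Section \ref{s.pre} recalls the upper bounds. In Section \ref{s.mesh} we construct the triangulations and compare $A$ with a Toeplitz matrix. Parts (a) and (b) of Theorem \ref{t.main} are proved in Section \ref{s.res}, and parts (c) and (d) in Section \ref{s.time}.

\section{Symmetric sub-Markovian semigroups}\label{s.pre}

Let $\la\cdot,\cdot\ra$ be the scalar product belonging to $\|\cdot\|_2$. Summation by parts gives
\[
\la -Au,v\ra=\fa(u,v):=\sum_{\text{edges }xy}c(x,y)\big(u(x)-u(y)\big)\overline{\big(v(x)-v(y)\big)} .
\]
Thus $A$ is self-adjoint, with spectrum in $(-\infty,0]$. Its off-diagonal entries are nonnegative and its row sums are nonpositive. Hence $T(t)$ is positive and contractive for each of the norms $\|\cdot\|_p$. The theorem of Liskevich and Perelmuter \cite{lp95} states that every semigroup with these properties satisfies
\begin{equation}\label{eq.lp}
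\|T(z)\|_p\le1\qquad\text{whenever }|\arg z|\le\vartheta_p .
\end{equation}

The following bounds are in substance those of \cite{ct01}. We derive them from \eqref{eq.lp} in order to have them in the precise form used here.

\begin{prop}\label{p.upper}
\begin{enumerate}[(a)]
\item If $1\le p\le\infty$, $\lambda\neq0$ and $|\arg\lambda|<\varphi_p$, then
\[
\|\lambda R(\lambda,A)\|_p\le \frac1{\cos\big(\max\{0,|\arg\lambda|-\vartheta_p\}\big)}.
\]
\item We have $\|tAT(t)\|_\infty\le e\sqrt\Lambda$ for $t>0$, and $\|\lambda R(\lambda,A)\|_\infty\le e\sqrt\Lambda$ for $\Re\lambda>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Choose $\psi\in[-\vartheta_p,\vartheta_p]$ such that $|\psi+\arg\lambda|$ is minimal, and apply \eqref{eq.lp} to
\[
R(\lambda,A)=e^{i\psi}\int_0^\infty e^{-\lambda e^{i\psi}t}\,T(e^{i\psi}t)\,dt .
\]

(b) Let $p:=1+\Lambda$. Cauchy's estimate on the disc with center $t$ and radius $t\sin\vartheta_p$ gives $\|tAT(t)\|_p\le1/\sin\vartheta_p$. By (a), the same bound holds for $\|\lambda R(\lambda,A)\|_p$ if $\Re\lambda>0$. Moreover,
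\[
\frac1{\sin\vartheta_p}=\frac{1+\Lambda}{2\sqrt\Lambda}\le\sqrt\Lambda .
\]
An interior vertex lies in at least three triangles, so its mass is at least $a$. The total mass is at most $1$. Therefore $\|u\|_p\le\|u\|_\infty\le a^{-1/p}\|u\|_p\le e\|u\|_p$, and the claim follows.
\end{proof}

Lower bounds for the smoothing constant will come from approximate eigenvectors.

\begin{lem}\label{l.quasi}
Let $B$ be a matrix with $\|e^{tB}\|\le1$ for $t\ge0$, and let $y,\delta>0$. If $\|u\|=1$ and $\|(iy-B)u\|\le\delta$, then
\[
\sup_{t>0}\|tBe^{tB}\|\ge\frac y{4\delta}-\frac12 .
\]
\end{lem}

\begin{proof}
Put $g:=(B-iy)u$. Since $e^{tB}u-e^{iyt}u=\int_0^te^{iy(t-s)}e^{sB}g\,ds$, we have $\|e^{tB}u\|\ge1/2$ for $t=1/(2\delta)$. The identity $Be^{tB}u=iye^{tB}u+e^{tB}g$ now yields $\|tBe^{tB}u\|\ge t(y/2-\delta)$.
\end{proof}

\section{A family of non-obtuse triangulations}\label{s.mesh}

Fix $\rho\in(1,2]$. From now on, $c$ and $C$ denote positive constants which may depend on $\rho$ but not on the integer $n$, and $n$ is assumed large in terms of $\rho$. We put
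\[
\eps:=2^{-8n},\qquad \gamma:=\frac{\rho-1}4,\qquad d:=\frac14 .
\]

We begin with the polygon. Define angles by
\[
\theta_j:=\arcsin(\gamma\rho^{-j})\quad(1\le j\le n-1),\qquad \theta_0=\theta_n:=\frac12\Big(\frac\pi2-\sum_{j=1}^{n-1}\theta_j\Big).
\]
As $\sum_{j\ge1}\gamma\rho^{-j}=1/4$, we have $\sum_{j=1}^{n-1}\theta_j\le\pi/8$ and hence $3\pi/16\le\theta_0\le\pi/4$. For $0\le j\le n+1$ let
\[
\phi_j:=\theta_0+\dots+\theta_{j-1},\qquad \nu_j:=(\cos\phi_j,\sin\phi_j).
\]
Then $\phi_0=0$ and $\phi_{n+1}=\pi/2$, while $\phi_1,\dots,\phi_n\in(\pi/6,\pi/3)$. There are unique points $P_0,\dots,P_n$, with $P_0$ on the first and $P_n$ on the second coordinate axis, such that
\[
P_j-P_{j-1}=\eps\rho^j(-\sin\phi_j,\cos\phi_j)\qquad(1\le j\le n).
\]
Let $\Gamma$ be the polygonal line through these points, and let $K$ be the convex polygon bounded by $\Gamma$ and the axes. The outer normal of its edge $P_{j-1}P_j$ is $\nu_j$, and $K\subset[0,1/4]^2$.

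Next we attach a collar to $\Gamma$. It consists of the rectangles and the isosceles triangles
\begin{align*}
Q_j&:=\operatorname{conv}\{P_{j-1},P_j,P_j+d\nu_j,P_{j-1}+d\nu_j\}&&(1\le j\le n),\\
W_j&:=\operatorname{conv}\{P_j,P_j+d\nu_j,P_j+d\nu_{j+1}\}&&(0\le j\le n).
\end{align*}
By the convexity of $K$, these sets have disjoint interiors. Together with $K$ they fill the region $K'\subset[0,1/2]^2$ bounded by the axes and by the polygonal line $\Gamma'$ through
\[
P_0+d\nu_0,\ P_0+d\nu_1,\ P_1+d\nu_1,\ P_1+d\nu_2,\ \dots,\ P_n+d\nu_{n+1}.
\]
Every edge of $\Gamma$ or $\Gamma'$ has a direction $(-\sin\psi,\cos\psi)$ with $3\pi/32\le\psi\le13\pi/32$. In particular, both lines are graphs of strictly decreasing functions.

We now triangulate $S:=[0,1]^2$. Outside the collar we use rectangular grids, a familiar device for avoiding obtuse angles, cf.\ \cite{bgr88}.
\begin{enumerate}[(i)]
\item The horizontal and vertical lines through the vertices of $\Gamma$ form a grid, and each edge of $\Gamma$ is the descending diagonal of one of its cells. Cutting all cells along their descending diagonals, we obtain a triangulation of $K$.
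\item We keep each $W_j$ and cut each $Q_j$ along a diagonal.
\item We triangulate the closure of $S\setminus K'$ as in (i), using the grid formed by the sides of $S$ and the lines through the vertices of $\Gamma'$.
\end{enumerate}
A grid line in (i) meets $\Gamma$ only in a vertex, and likewise for (iii) and $\Gamma'$. So the three parts fit together conformingly. Repeated reflection in the sides of $S$ extends this triangulation to $[0,2^n]^2$. Scaling by $2^{-n}$, we obtain a triangulation $\cT_n=\cT_n(\rho)$ of $\overline\Omega$.

\begin{lem}\label{l.tame}
The triangulations $\cT_n(\rho)$ satisfy Hypothesis \ref{hyp} and form a tame sequence. Moreover, $2^{-n-1}\le h_n\le2^{-n+1}$ and $\Lambda_n\le Cn$.
\end{lem}

\begin{proof}
The triangles $W_j$ are acute, being isosceles with apex angle $\theta_j\le\pi/4$. All others are right triangles.

In $S$, six triangles meet at an interior grid point, at most $3+1+4$ at a vertex of $\Gamma$, and at most $3+1+2$ at a vertex of $\Gamma'$. At most four meet at a vertex on a side of $S$, and at most two at a corner. After the reflections, the number is therefore at most eight everywhere.

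The upper right grid cell of $S$ has sides of length at least $1/2$, which gives the bounds for $h_n$. All edges of $\Gamma$ and $\Gamma'$ have length at least $\eps$, because $2d\sin(\theta_j/2)\ge c2^{-n}\ge\eps$. Hence all grid spacings are at least $\eps/4$, and all triangles in $S$ have area at least $c\eps^2$. It follows that $a_n\ge c2^{-18n}\ge h_n^{19}$.
\end{proof}

Scaling leaves the weights unchanged and multiplies all masses by the same factor. So it does not affect operator norms, and we may work on $[0,2^n]^2$. In the rest of the article, $X$, $m$ and $A$ refer to this unscaled triangulation, so that $A_n=4^nA$. Note that $P_0$ and $P_n$ are boundary vertices, whereas $P_1,\dots,P_{n-1}$ are interior vertices. We put
\[
w_j:=\frac{d^2\gamma}6\rho^{-j},\qquad \kappa:=\frac{\eps d\gamma}3,\qquad B:=\kappa A .
\]

\begin{lem}\label{l.weights}
\begin{enumerate}[(a)]
\item For $1\le j\le n$ we have $\kappa\,c(P_{j-1},P_j)=w_j$.
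\item For $1\le j\le n-1$, the edges at $P_j$ which do not belong to $\Gamma$ end off $\Gamma$, and their weights add up to at most $7$.
\item For $1\le j\le n-1$ we have $m(P_j)\ge w_j\ge c2^{-n}$ and
\[
m(P_j)-w_j\le C4^n\eps\,m(P_j).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) On the side of $K$, the edge $P_{j-1}P_j$ is a hypotenuse and thus contributes nothing. On the side of $Q_j$, it is a leg of length $\eps\rho^j$ in a right triangle whose other leg has length $d$. Hence its weight is $d/(2\eps\rho^j)$.

(b) The diagonals of $Q_j$ and $Q_{j+1}$ have weight $0$. For each of the two legs of $W_j$, the cotangents of the opposite angles are $\tan(\theta_j/2)\le1$ and $\eps\rho^i/d\le1$, where $i\in\{j,j+1\}$. So each leg has weight at most $1$.

There remain one horizontal and one vertical edge in $K$. The two grid cells with diagonals $P_{i-1}P_i$, $i\in\{j,j+1\}$, have side lengths in $[\eps\rho^i/2,\eps\rho^i]$. The weight of a grid edge is the mean of the two adjacent perpendicular spacings divided by its own length. This is at most $2$ for the horizontal edge and at most $1+\rho\le3$ for the vertical edge.

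(c) One third of the area of $W_j$ equals $\frac16d^2\sin\theta_j=w_j$. The other triangles at $P_j$ have total area at most $2d\eps\rho^n+\frac32(\eps\rho^n)^2\le2^n\eps$.
\end{proof}

Lemma \ref{l.weights} suggests comparing $B$ with the Toeplitz matrix $L$ on $\C^{n-1}$ given by
\[
(Lv)_j:=v_{j-1}-v_j+\rho^{-1}(v_{j+1}-v_j)\qquad(1\le j\le n-1),
\]
where $v_0=v_n=0$. This matrix generates a contraction semigroup for the maximum norm. Let $J:\C^{n-1}\to X$ be defined by $Jv(P_j):=v_j$ and $Jv:=0$ at all other vertices. For $\mu\in\C\setminus(-\infty,0]$ we set
\[
\omega(\mu):=\cos\big(\tfrac12\arg\mu\big)\min\{1,|\mu|\}>0 .
\]

\begin{prop}\label{p.compare}
Let $\mu\in\C\setminus(-\infty,0]$ and $v\in\C^{n-1}$, and put $u:=R(\mu,B)J(\mu-L)v$. Then
\[
\|u-Jv\|_2\le\frac{C8^{-n}}{\omega(\mu)}\|v\|_\infty
\qquad\text{and}\qquad
\max_{1\le j\le n-1}|u(P_j)-v_j|\le\frac{C4^{-n}}{\omega(\mu)}\|v\|_\infty ,
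\]
where $C$ does not depend on $\mu$.
\end{prop}

\begin{proof}
Write $\fa=\fa_\Gamma+\fa'$, where $\fa_\Gamma$ collects the edges of $\Gamma$ and $\fa'$ all other edges. Let $\fb(f,g):=\mu\la f,g\ra+\kappa\fa(f,g)$. By the definition of $u$ and by Lemma \ref{l.weights}(a), we have for all $g\in X$
\begin{align*}
\fb(u,g)&=\sum_{j=1}^{n-1}m(P_j)\big(\mu v_j-(Lv)_j\big)\overline{g(P_j)},\\
\fb(Jv,g)&=\sum_{j=1}^{n-1}\big(m(P_j)\mu v_j-w_j(Lv)_j\big)\overline{g(P_j)}+\kappa\fa'(Jv,g).
\end{align*}
We subtract and choose $g:=u-Jv$. This gives
\[
\fb(g,g)=\sum_{j=1}^{n-1}\big(w_j-m(P_j)\big)(Lv)_j\overline{g(P_j)}-\kappa\fa'(Jv,g).
\]
Put $E:=(\|g\|_2^2+\kappa\fa(g,g))^{1/2}$. We have $\|Lv\|_\infty\le4\|v\|_\infty$, $\sum_jm(P_j)\le1$ and $\kappa\le\eps$. Lemma \ref{l.weights}(b) shows that $\fa'(Jv,Jv)\le7n\|v\|_\infty^2$. Using Lemma \ref{l.weights}(c) and the Cauchy--Schwarz inequality, we find
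\[
|\fb(g,g)|\le C\big(4^n\eps+\sqrt{n\eps}\big)\|v\|_\infty E\le C8^{-n}\|v\|_\infty E .
\]
On the other hand,
\[
|\fb(g,g)|\ge\Re\big(e^{-\frac i2\arg\mu}\,\fb(g,g)\big)=\cos\big(\tfrac12\arg\mu\big)\big(|\mu|\,\|g\|_2^2+\kappa\fa(g,g)\big)\ge\omega(\mu)E^2 .
\]
Since $\|g\|_2\le E$, the first estimate follows. The second is a consequence of
\begin{equation}\label{eq.point}
|g(P_j)|\le m(P_j)^{-1/2}\|g\|_2\le C2^{n/2}\|g\|_2\qquad(g\in X).
\end{equation}
This completes the proof.
\end{proof}

\section{Growth of the resolvent}\label{s.res}

The symbol of $L$ is
\[
\sigma(\zeta):=\zeta^{-1}-1+\rho^{-1}(\zeta-1).
\]
Thus the sequence $(\zeta^j)$ solves the difference equation $Lv=\sigma(\zeta)v$, apart from the boundary conditions. Note that $\sigma(\zeta)=\sigma(\rho/\zeta)$. We first show that the symbol reaches every ray beyond the critical one.

\begin{lem}\label{l.ray}
Let $2<p\le\infty$ and $\varphi_p<\varphi<\pi$. There are $\rho\in(1,2]$ and $z\in\C$ with $1/p<\Re z<1/2$ such that $\sigma(\rho^z)\ne0$ and $\arg\sigma(\rho^z)=\varphi$.
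\end{lem}

\begin{proof}
We have $\sigma(\rho^z)=(\rho^{-z}-1)(1-\rho^{z-1})$. Hence $\sigma(\rho^z)/(\log\rho)^2\to-z(1-z)$ as $\rho\downarrow1$, locally uniformly in $z$. For $1/p<\beta<1/2$ let $y:=\sqrt{\beta(1-\beta)}$ and $z(\beta):=\beta-iy$. Then
\[
-z(\beta)\big(1-z(\beta)\big)=y\big(-2y+i(1-2\beta)\big).
\]
Since $4y^2+(1-2\beta)^2=1$, this number has argument $\pi-\arcsin(1-2\beta)$. The argument increases from $\varphi_p$ to $\pi$ as $\beta$ increases from $1/p$ to $1/2$.

Pick $\beta_-<\beta_+$ in $(1/p,1/2)$ for which it is smaller and larger than $\varphi$, respectively. If $\rho$ is close to $1$, the curve $\beta\mapsto\sigma(\rho^{z(\beta)})$, $\beta\in[\beta_-,\beta_+]$, lies in the open upper half-plane, and its endpoints lie on different sides of the ray with argument $\varphi$. So the curve meets this ray.
\end{proof}

\begin{proof}[Proof of part (b) of Theorem \ref{t.main}]
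For $p=2$ there is nothing to prove. As $A$ is real and self-adjoint, $R(\lambda,A)$ has the same norm for conjugate exponents. The angle $\varphi_p$ is also the same, so we may assume that $2<p\le\infty$.

Let $\rho$ and $z$ be as in Lemma \ref{l.ray}, and consider $\cT_n(\rho)$. Put
\[
\beta:=\Re z,\qquad \zeta_1:=\rho^z,\qquad \zeta_2:=\rho^{1-z},\qquad \mu:=\sigma(\zeta_1)=\sigma(\zeta_2).
\]
These numbers do not depend on $n$, and $1<|\zeta_1|=\rho^\beta<|\zeta_2|$. Define
\[
v_j:=\zeta_1^{j-n}-\zeta_2^{j-n}\qquad(1\le j\le n-1).
\]
Then $\|v\|_\infty\le2$, and $b:=v_{n-1}=\zeta_1^{-1}-\zeta_2^{-1}$ is nonzero and independent of $n$. The formula for $v_j$ gives the correct boundary value $0$ at $j=n$. Consequently $f:=(\mu-L)v$ has only one possibly nonzero entry, namely $f_1=\zeta_1^{-n}-\zeta_2^{-n}$. As $m(P_1)\le1$, we obtain
\[
\|Jf\|_p\le2\rho^{-\beta n}.
\]
Let $u:=R(\mu,B)Jf$. Proposition \ref{p.compare} shows that $|u(P_{n-1})|\ge|b|/2$ for large $n$. Therefore
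\[
\|u\|_p\ge w_{n-1}^{1/p}\,|b|/2\ge c\rho^{-n/p}.
\]
With $\lambda_n:=4^n\mu/\kappa$ we arrive at
\[
\|\lambda_nR(\lambda_n,A_n)\|_p=\|\mu R(\mu,B)\|_p\ge c\rho^{(\beta-1/p)n}.
\]
By Lemma \ref{l.tame}, this is the claim with $\alpha=(\beta-1/p)\log_2\rho>0$.
\end{proof}

Together with the upper bounds, this identifies the sector of uniform holomorphy.

\begin{cor}\label{c.iff}
Let $1\le p\le\infty$ and $|\varphi|<\pi$. The following are equivalent.
\begin{enumerate}[(i)]
\item There is $M$ such that $\|\lambda R(\lambda,A)\|_p\le M$ for all $\lambda\ne0$ with $\arg\lambda=\varphi$ and all triangulations satisfying Hypothesis \ref{hyp}.
\item $|\varphi|<\varphi_p$.
\end{enumerate}
\end{cor}

\begin{proof}
Proposition \ref{p.upper}(a) shows that (ii) implies (i). Conversely, the set of angles satisfying (i) is symmetric, because $A$ is real. It is open by the Neumann series. By Theorem \ref{t.main}(b) it does not meet $(\varphi_p,\pi)$, and so it does not contain $\varphi_p$ either.
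\end{proof}

We turn to the imaginary axis and the maximum norm. For this we take $\rho=2$ and $n$ even. For $y\in\R$ define $v^y\in\C^{n-1}$ by
\[
v^y_j:=\chi_j\,e^{-2iy(j-n/2)},\qquad \chi_j:=1-|2j/n-1| .
\]
Observe that $\chi_0=\chi_n=0$ and $\|v^y\|_\infty=v^y_{n/2}=1$.

\begin{lem}\label{l.wave}
We have $\|(iy-L)v^y\|_\infty\le3y^2+3/n$.
\end{lem}

\begin{proof}
Let $\zeta:=e^{-2iy}$. Then
\[
(Lv^y)_j-\sigma(\zeta)v_j^y=\zeta^{j-n/2}\Big((\chi_{j-1}-\chi_j)\zeta^{-1}+\tfrac12(\chi_{j+1}-\chi_j)\zeta\Big),
\]
which has modulus at most $3/n$. From $|e^{\pm2iy}-1\mp2iy|\le2y^2$ we get $|\sigma(\zeta)-iy|\le3y^2$.
\end{proof}

\begin{proof}[Proof of part (a) of Theorem \ref{t.main}]
The upper bounds are Proposition \ref{p.upper}(b). For the lower bounds we use the sequence $\cT_n(2)$, with $n$ even and large. Put
\[
y:=n^{-1/2},\qquad u:=R(iy,B)J(iy-L)v^y .
\]
Since $\omega(iy)=(2n)^{-1/2}$, Proposition \ref{p.compare} gives $|u(P_{n/2})|\ge1/2$. By Lemma \ref{l.wave},
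\[
\|(iy-B)u\|_\infty\le\frac6n\le\frac{12}n\|u\|_\infty .
\]
Hence $\|iyR(iy,B)\|_\infty\ge\sqrt n/12$. By continuity, the supremum of $\|\lambda R(\lambda,B)\|_\infty$ over $\Re\lambda>0$ is at least as large. Lemma \ref{l.quasi} with $\delta=12/n$ yields
\[
\sup_{t>0}\|tBe^{tB}\|_\infty\ge\frac{\sqrt n}{48}-\frac12 .
\]
Both suprema are unchanged if $B$ is replaced by its positive multiple $A_n$. Since $\Lambda_n\le Cn$, the proof is complete.
\end{proof}

\section{Consequences for time discretization}\label{s.time}

We start with multistep methods. Let
\[
\delta(\zeta)=\sum_{j=0}^q\delta_j\zeta^j:=\sum_{j=1}^q\frac1j(1-\zeta)^j .
\]
Given a step size $k>0$ and starting values $U^{-q},\dots,U^{-1}\in X$, the \emph{backward differentiation formula} of order $q$ determines $U^N$ by
\[
\sum_{j=0}^q\delta_jU^{N-j}=kA_nU^N\qquad(N\ge0).
\]
Its \emph{maximum norm stability constant} is the least $M\in[0,\infty]$ such that
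\[
\sup_{N\ge0}\|U^N\|_\infty\le M\max_{1\le j\le q}\|U^{-j}\|_\infty
\]
for all starting values.

\begin{proof}[Proof of part (c) of Theorem \ref{t.main}]
For $q=3$ we have $\Re\delta(e^{i\pi/3})=-1/12$. For $q=4,5,6$, the number $\Re\delta(i)$ equals $-2/3$, $-22/15$ and $-22/15$, respectively. The polynomial $\delta$ is an open map and has real coefficients. So in each case there is a point $\zeta$ with $|\zeta|<1$, $\Re\delta(\zeta)<0$ and $\Im\delta(\zeta)>0$.

Apply part (b) with $p=\infty$ and $\varphi=\arg\delta(\zeta)$, and let $k_n:=\delta(\zeta)/\lambda_n>0$. We may assume that the stability constant $M_n$ for this step size is finite. Choose $U^{-q}=v$ and all other starting values equal to zero. Multiplying the recursion by $\zeta^N$ and summing, we find
\[
\big(\delta(\zeta)-k_nA_n\big)\sum_{N\ge0}\zeta^NU^N=-\delta_qv .
\]
As $|\delta_q|=1/q$, it follows that
\[
c\,h_n^{-\alpha}\le\|\lambda_nR(\lambda_n,A_n)\|_\infty=|\delta(\zeta)|\,\|R(\delta(\zeta),k_nA_n)\|_\infty\le\frac{q|\delta(\zeta)|}{1-|\zeta|}M_n .
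\]
This is the assertion.
\end{proof}

The Crank--Nicolson scheme is $A$-stable, so that this argument does not apply to it. Instead we show that every bound which is uniform on our meshes carries over to the translation group on the line.

\begin{prop}\label{p.transfer}
Let $F$ be a rational function which is bounded on $\{\Re z\le0\}$, and let $M\ge0$. Assume that for infinitely many even $n$ the triangulation $\cT_n(2)$ satisfies $\|F(kA_n)\|_\infty\le M$ for all $k>0$. Then $y\mapsto F(iy)$ is the Fourier transform of a complex measure on $\R$ of total variation at most $M$.
\end{prop}

\begin{proof}
Put $s:=\sqrt n$. In this proof, constants may depend on $F$ and on the real numbers $y$ which occur. By partial fractions, $F$ is a linear combination of the constant $1$ and of powers of functions $(z_0-z)^{-1}$ with $\Re z_0>0$. For such $z_0$, both $\|R(z_0,sB)\|_2$ and $\|R(z_0,sL)\|_\infty$ are at most $1/\Re z_0$.

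We first compare $F(sB)$ with $F(sL)$. Let $f\in\C^{n-1}$ and apply Proposition \ref{p.compare} with $\mu=z_0/s$ and $v=R(z_0,sL)f$. Then $(\mu-L)v=f/s$ and $\omega(\mu)\ge c/s$, whence
\[
\|R(z_0,sB)Jf-JR(z_0,sL)f\|_2\le Cs8^{-n}\|f\|_\infty .
\]
By telescoping, the same kind of estimate holds for powers of the resolvents, and thus for $F$. In view of \eqref{eq.point}, we obtain
\begin{equation}\label{eq.F1}
\big|\big(F(sB)Jf\big)(P_{n/2})-\big(F(sL)f\big)_{n/2}\big|\le C2^{-n}\|f\|_\infty .
\end{equation}

Next let $y\in\R$ and write $F(z)-F(iy)=G(z)(z-iy)$. The rational function $G$ is again bounded on $\{\Re z\le0\}$, so that $\|G(sL)\|_\infty\le C$. Lemma \ref{l.wave} gives $\|(iy-sL)v^{y/s}\|_\infty\le3(y^2+1)/s$. Consequently,
\begin{equation}\label{eq.F2}
\|F(sL)v^{y/s}-F(iy)v^{y/s}\|_\infty\le C/s .
\end{equation}

Now consider a trigonometric polynomial $g(x)=\sum_lb_le^{-iy_lx}$ and put $f:=\sum_lb_lv^{y_l/s}$. Then $f_j=\chi_j\,g((2j-n)/s)$, so that $\|Jf\|_\infty\le\sup_{\R}|g|$. By \eqref{eq.F1} and \eqref{eq.F2}, the value of $F(sB)Jf$ at $P_{n/2}$ converges to $\sum_lb_lF(iy_l)$ as $n\to\infty$. Since $sB$ is a positive multiple of $A_n$, our assumption yields
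\[
\Big|\sum_lb_lF(iy_l)\Big|\le M\sup_{\R}|g| .
\]
By the Bochner--Eberlein theorem \cite[Theorem 1.9.1]{rudin62}, a continuous function which satisfies this inequality for all trigonometric polynomials $g$ is the Fourier transform of a measure of total variation at most $M$.
\end{proof}

It remains to recall why the Crank--Nicolson scheme is unstable for the translation group. This is classical, see Brenner and Thom\'ee \cite{bt70} for quantitative results. We use the theorem of Beurling and Helson \cite{bh53}: if $\Phi:\R\to\C$ has modulus one and the powers $\Phi^N$, $N\in\mathbb Z$, are Fourier transforms of measures with uniformly bounded total variation, then $\Phi(y)=\Phi(0)e^{i\xi y}$ for some $\xi\in\R$.

\begin{proof}[Proof of part (d) of Theorem \ref{t.main}]
If the claim fails, there is $M$ such that, for infinitely many even $n$, we have $\|r(kA_n)^N\|_\infty\le M$ for all $k>0$ and $N\ge1$. Let $\Phi(y):=r(iy)$. Proposition \ref{p.transfer}, applied to $F=r^N$, shows that $\Phi^N$ is the Fourier transform of a measure of total variation at most $M$. The same is true for $\Phi^{-N}=\overline{\Phi^N}$. Hence $\Phi(y)=\Phi(0)e^{i\xi y}$. Being rational and bounded, $\Phi$ has a limit at infinity, so that $\xi=0$. Thus $r$ is constant, contrary to our assumption.
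\end{proof}

All parts of Theorem \ref{t.main} are now proved. We close with two comments on its scope.

\begin{rem}
The result does not depend on the barycentric choice of the masses. In the finite volume method, $m(x)$ is instead the area of the circumcentric dual cell of $x$. The triangle $W_j$ then contributes $\frac14d^2\tan(\theta_j/2)$ to $m(P_j)$. If we define $\theta_j$ by $2\tan(\theta_j/2)=\gamma\rho^{-j}$ for $1\le j\le n-1$ and put
\[
w_j:=\frac{d^2\gamma}8\rho^{-j},\qquad \kappa:=\frac{\eps d\gamma}4,
\]
then Lemmas \ref{l.tame} and \ref{l.weights} hold with the same proofs. The subsequent arguments use nothing else about the mesh. So all lower bounds in Theorem \ref{t.main} are also valid for this scheme.
\end{rem}

\begin{rem}
Our triangulations satisfy the maximum angle condition, but they contain arbitrarily small angles, and this is essential for the construction. Theorem \ref{t.main} therefore makes no statement about shape-regular meshes. Nor does it cover the Galerkin method with consistent mass matrix. We do not claim that the exponents $\alpha$ in parts (b) and (c) are optimal.
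\end{rem}

\end{document}
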